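# Sphaleron Barriers in the Modified Mirror Model at Arbitrary Vacuum Expectation Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the classical sphaleron energy of the modified mirror model for any ratio of vacuum expectation values (VEVs) and any portal coupling $\alpha$ that leaves both sectors broken. The bounds hold for the minimax barrier at any weak mixing angle, and for the spherically symmetric solutions. With the other Lagrangian parameters fixed, the visible energy $E_L$ decreases with $\alpha$ whenever $v_R\ge v_L$. With the observed VEV and Higgs mass fixed, we find instead $E_{\rm SM}\le E_L\le E_{\rm SM}/\cos\theta$ for either sign of $\alpha$, where $\theta$ is the scalar mixing angle. Among spherically symmetric solutions, concentric visible and mirror sphalerons bind exactly when $\alpha<0$. If the visible VEV vanishes, the mirror sphaleron is the one-doublet solution for $\alpha\le\lambda/4$, where $\lambda$ is the quartic self-coupling. The constant $1/4$ is sharp.

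## 1. Introduction

Mirror models account for dark matter by a particle–antiparticle asymmetry in a copy of the standard model (SM) [1]. If the mirror symmetry is softly broken, the two electroweak scales differ, as they also do in the twin Higgs model [2]. Sphalerons [3,4] then convert lepton number into baryon number down to different temperatures in the two sectors, and the two sphaleron energies control these temperatures.

Adam, Firdaus and Satriawan [5] studied these energies in the modified mirror model (MMM). They took $v_R\gg v_L$, set the weak mixing angles to zero and held the mirror doublet constant. They concluded that a positive portal coupling lowers the visible sphaleron energy and a negative one raises it. They also treated the mirror sphaleron as a one-doublet solution, and left comparable VEVs to numerical work.

Related models have been studied numerically, including singlet extensions [6–9] and composite Higgs models [10]. An approximate relation to the triple Higgs coupling was found in [11]. For one doublet, the existence of the spherically symmetric solution was proved in [12]. We know of no earlier bound on the barrier in terms of the scalar mixing angle.

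In this paper both doublets are dynamical. Our main results are:

- a formula for $E_L$ with a proved error, Eq. (18);
- monotonicity in $\alpha$ down to $v_R=v_L$, Eq. (21);
- bounds in terms of measurable quantities, Eq. (23);
- the sign of the binding energy of two sphalerons, Eq. (25);
- a sharp condition for the one-doublet treatment of the mirror sphaleron, Sec. 2.5.

The gauge group and particle content are those of [5]. Only the electroweak gauge fields and the doublets $\chi_L,\chi_R$ enter, and we work at tree level.

## 2. Sphaleron Barriers in the Modified Mirror Model

The static energy is

$$
E=\int d^3x\Big[\sum_{i=L,R}\big(\mathcal G_i+|D\chi_i|^2\big)+V-V_{\min}\Big], \tag{1}
$$

where $\mathcal G_i$ is the magnetic energy density of the SU(2)$\otimes$U(1) fields of sector $i$, and

$$
V=\lambda\Big[\big(|\chi_L|^2-\tfrac12v_L^2\big)^2+\big(|\chi_R|^2-\tfrac12v_R^2\big)^2\Big]+\alpha|\chi_L|^2|\chi_R|^2 . \tag{2}
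$$

Put $\phi_i=\sqrt2\,|\chi_i|$ and $\kappa=\alpha/2\lambda$, with $\lambda>0$ and $|\kappa|<1$. The true VEVs of $\phi_L$ and $\phi_R$ are given by

$$
u_L^2=\frac{v_L^2-\kappa v_R^2}{1-\kappa^2},\qquad u_R^2=\frac{v_R^2-\kappa v_L^2}{1-\kappa^2}, \tag{3}
$$

provided both are positive. We assume this until Sec. 2.5. For $0<v_L\le v_R$ it means $-1<\kappa<\kappa_c\equiv v_L^2/v_R^2$, and then $u_L\le u_R$. With $X=\phi_L^2-u_L^2$ and $Y=\phi_R^2-u_R^2$,

$$
V-V_{\min}=\frac\lambda4\big(X^2+Y^2+2\kappa XY\big)=\frac\lambda4\big[(1-\kappa^2)X^2+(Y+\kappa X)^2\big]. \tag{4}
$$

Equation (3) replaces the shifted VEV $v_L^2-2\kappa v_R^2$ of [5]. That expression results from putting $|\chi_R|^2=v_R^2$, whereas the vacuum has $|\chi_R|^2=u_R^2/2$.

We use two notions of sphaleron energy.

**The barrier.** A path is a family of static fields labelled by $\tau\in[0,1]$ and Lipschitz in $(\tau,\mathbf x)$. It equals the vacuum, with zero gauge fields and $\chi_i=(u_i,0)^T/\sqrt2$, at $\tau=0$ and outside some ball. At $\tau=1$ it is a gauge transform of this vacuum with SU(2) winding numbers $(n_L,n_R)$.

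Following [3], $E_L$ is the infimum, over paths with $n_L\neq0$, of the supremum of the energy along the path. We define $E_R$ likewise. No symmetry is imposed, and the weak mixing angle $\theta_W$, common to the two sectors, is arbitrary.

**The radial energy.** At $\theta_W=0$ we use the ansatz of [4,5],

$$
W_i^a\sigma^a=-\frac{2\mathrm i}{g}f_i(r)\,dU\,U^{-1},\qquad 
\chi_i=\frac{\phi_i(r)}{\sqrt2}\,U\begin{pmatrix}1\\0\end{pmatrix},\qquad 
U=\frac1r\begin{pmatrix}z&x+\mathrm iy\\-x+\mathrm iy&z\end{pmatrix},\tag{5}
$$

for which

$$
E=4\pi\!\int_0^\infty\! dr\Big\{\sum_i\Big[\frac4{g^2}\Big(f_i'^2+\frac{2f_i^2(1-f_i)^2}{r^2}\Big)+\frac{r^2}2\phi_i'^2+\phi_i^2(1-f_i)^2\Big]+r^2(V-V_{\min})\Big\}. \tag{6}
$$

We require $\phi_i\ge0$ and $\phi_i(\infty)=u_i$. A sector is *active* if $f_i(0)=0$. It is a *spectator* if $f_i\equiv1$, in which case $U$ and $W_i$ can be gauged away. The infima of (6) with the visible sector, the mirror sector or both active are denoted by $\hat E_L$, $\hat E_R$ and $\hat E_{LR}$.

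These infima are attained. Clipping $f_i$ to $[0,1]$, and $X,Y$ from above at $u_L^2+u_R^2$, does not raise the energy. In an active sector $f_i(r)^2\le r\int f_i'^2dr$, and in either sector $(\phi_i(r)-u_i)^2\le r^{-1}\int r^2\phi_i'^2dr$. A minimizing sequence therefore has a subsequence that converges locally uniformly and weakly in $H^1_{\rm loc}(0,\infty)$, and the limit keeps the boundary conditions. By lower semicontinuity and Fatou's lemma it is a minimizer. It satisfies

$$
f_i''=\frac{2f_i(1-f_i)(1-2f_i)}{r^2}-\frac{g^2}4\phi_i^2(1-f_i),\qquad 
\Delta\phi_i=\frac{2(1-f_i)^2}{r^2}\phi_i+\frac{\partial V}{\partial\phi_i}. \tag{7}
$$

In an active sector, comparison with powers of $r$ in (7) gives $\phi_i=O(r^{1/2})$ and $f_i=O(r^{3/2})$ near the origin. The fields are thus bounded and locally in $H^1$, and $W_i$ is divergence free. The field equations then hold weakly across the origin, and elliptic regularity makes the solution smooth.

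The comparisons below use dilations and pointwise Lipschitz changes of the fields. These send paths to paths and radial profiles to radial profiles. **Every inequality written without hats therefore also holds with hats.**

### 2.1 The case $\alpha=0$

The sectors decouple and $E_i=E_0(v_i,\lambda)$, where

$$
E_0(u,\lambda)=\frac{4\pi u}{g}\,\mathcal B(\lambda) \tag{8}
$$

is the one-doublet energy. We hold $g$ and $\theta_W$ fixed and suppress them in $\mathcal B$. Clearly $\hat E_0>0$. We take the nonvanishing of the barrier $E_0$ as standard [3,4], and use it only to conclude that some inequalities are strict.

Under Derrick's dilation [13], $W(\mathbf x)\to W(\mathbf x/\ell)/\ell$ and $\chi(\mathbf x)\to\chi(\mathbf x/\ell)$, the magnetic, scalar kinetic and potential energies change as

$$
(G,K,P)\to(G/\ell,\ \ell K,\ \ell^3P). \tag{9}
$$

Combining this with $\chi\to\chi/\ell$ shows that the energy is linear in the overall VEV scale. The energy grows with $\lambda$, and the choice $\ell=t^{-1/4}$ limits the growth:

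$$
\mathcal B(\lambda)\le\mathcal B(t\lambda)\le t^{1/4}\mathcal B(\lambda),\qquad t\ge1. \tag{10}
$$

### 2.2 The case $\alpha\neq0$

With $n=\chi/|\chi|$ we have $|D\chi|^2=\frac12|\nabla\phi|^2+\frac12\phi^2|Dn|^2$. In computing $E_L$ we may therefore set the mirror gauge fields to zero and replace $\chi_R$ by $(\phi_R,0)^T/\sqrt2$. Writing $\phi=\phi_L$ and $s=\phi_R$, the energy becomes

$$
E=G+K+S+P,\qquad K=\int|D\chi_L|^2,\qquad S=\frac12\int|\nabla s|^2, \tag{11}
$$

where $P$ is the integral of (4).

Let $\sigma=\operatorname{sign}\kappa$. We may also assume $X\le0$ and $\sigma Y\ge0$. To see this, set each of $X,Y$ to zero wherever it has the other sign, keeping $n$ fixed. The kinetic terms do not increase. Where exactly one sign was wrong we had $\kappa XY\ge0$, and where both were wrong the new potential vanishes, so $P$ does not increase either. For such fields

$$
P=\frac\lambda4\int\big(X^2+Y^2-2|\kappa|\,|X|\,|Y|\big). \tag{12}
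$$

By scaling and mirror symmetry, one function $e$ describes both sectors:

$$
E_L=\frac{4\pi u_L}{g}\,e(\rho,\kappa),\qquad E_R=\frac{4\pi u_R}{g}\,e(1/\rho,\kappa),\qquad \rho=\frac{u_R^2}{u_L^2}. \tag{13}
$$

It has three properties.

(a) *$e$ is nonincreasing in $\rho$.* For $d>0$, the map $s\to\sqrt{s^2+d}$ raises $u_R^2$ by $d$, preserves $Y$ and does not increase $S$.

(b) *For each sign of $\kappa$, $e$ is nonincreasing in $|\kappa|$.* This follows from (12).

(c) *With $\bar\lambda=\lambda(1-\kappa^2)=\lambda-\alpha^2/4\lambda$,*

$$
\mathcal B(\bar\lambda)\le e(\rho,\kappa)\le\mathcal B(\lambda). \tag{14}
$$

For the lower bound, discard $S$ and the term $(Y+\kappa X)^2$ in (4). For the upper bound, take $s\equiv u_R$. The coupling $\bar\lambda$ is the familiar tree-level threshold value [14].

For $u_R\ge u_L$, property (a) orders the two sectors:

$$
E_R\ \ge\ \frac{u_R}{u_L}\,E_L . \tag{15}
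$$

Thus the sector with the larger VEV has the higher barrier, however close the VEVs are.

To sharpen (14), take a one-doublet path or profile with $\phi\le u_L$, and let the mirror modulus follow it:

$$
s^2=u_R^2+\sigma c\,(u_L^2-\phi^2),\qquad 0\le c\le\rho . \tag{16}
$$

Then $s^2-\rho\phi^2=(\rho+\sigma c)(u_L^2-\phi^2)\ge0$. Hence

$$
|\nabla s|^2=\frac{c^2\phi^2}{s^2}|\nabla\phi|^2\le\frac{c^2}{\rho}|\nabla\phi|^2,
$$

so that $K+S\le ZK$ with $Z=1+c^2/\rho$. The potential is the one-doublet potential with coupling $\lambda(1-2|\kappa|c+c^2)$. A dilation with $\ell=Z^{-1/2}$ now gives

$$
e(\rho,\kappa)\le\sqrt Z\;\mathcal B\!\left(\frac{\lambda(1-2|\kappa|c+c^2)}{Z^2}\right). \tag{17}
$$

For $u_R\ge u_L$ we may choose $c=|\kappa|$. With (10) and (14) this yields

$$
\boxed{\ \frac{4\pi u_L}{g}\mathcal B(\bar\lambda)\ \le\ E_L\ \le\ \frac{4\pi u_L}{g}\mathcal B(\bar\lambda)\,\sqrt{1+\frac{\alpha^2u_L^2}{4\lambda^2u_R^2}}\ } \tag{18}
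$$

For example, $u_R\ge3u_L$ fixes $E_L$ to within $5.5\%$ for every allowed $\alpha$.

Next we vary $\alpha$ at fixed $\lambda$ and fixed $0<v_L\le v_R$. From (3),

$$
\frac{du_L^2}{d\kappa}=\frac{\kappa u_L^2-u_R^2}{1-\kappa^2}<0,\qquad 
\frac{d\rho}{d\kappa}=\frac{v_R^4-v_L^4}{(v_L^2-\kappa v_R^2)^2}\ge0 .
$$

For $\kappa\ge0$, properties (a) and (b) therefore show that $E_L/u_L$ is nonincreasing in $\kappa$.

For negative $\kappa$ we compare two couplings directly. Let $a_j=u_L^2(\kappa_j)$ and $b_j=u_R^2(\kappa_j)$. Map the fields at $\kappa_1$ to fields at $\kappa_2$ by

$$
\chi_L\to\sqrt t\,\chi_L,\qquad s^2\to b_2+c\,(s^2-b_1),\qquad t=\frac{a_2}{a_1},\quad c=\frac{t\kappa_2}{\kappa_1}. \tag{19}
$$

Suppose $c\ge0$ and $b_2\ge cb_1$. Then $G$ is unchanged, $K$ becomes $tK$, and $S$ becomes at most $cS$. In terms of the old $X$ and $Y$, the new potential density is

$$
\frac\lambda4\big[t^2(1-\kappa_2^2)X^2+c^2(Y+\kappa_1X)^2\big]. \tag{20}
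$$

Take $-1<\kappa_1<\kappa_2\le0$. Equation (3) gives $0\le c\le t<1$ and $t(1-\kappa_2^2)\le1-\kappa_1^2$. The condition $b_2\ge cb_1$ holds because

$$
\frac{|\kappa|u_L^2}{u_R^2}=\frac{v_L^2+|\kappa|v_R^2}{v_L^2+v_R^2/|\kappa|}
$$

increases with $|\kappa|$. The new energy is thus at most $G+t(K+S+P)$. After a dilation with $\ell=t^{-1/4}$ it is at most $t^{1/4}$ times the old energy.

Combining the two ranges, for $-2\lambda<\alpha_1<\alpha_2<2\lambda\kappa_c$ we obtain

$$
\boxed{\ E_L(\alpha_2)\le\sqrt{\frac{u_L(\alpha_2)}{u_L(\alpha_1)}}\;E_L(\alpha_1)<E_L(\alpha_1)\ } \tag{21}
$$

The sign rule of [5] is the special case in which one coupling is zero.

The sign rule also holds in the mirror sector. For $\alpha<0$, the argument based on (19) did not use $v_R\ge v_L$. For $\alpha>0$, Eq. (14) gives $E_R\le E_0(u_R,\lambda)<E_0(v_R,\lambda)$, since $u_R^2=v_R^2-\kappa u_L^2$. Full monotonicity fails in that sector, as we show in Sec. 2.5.

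### 2.3 The case of fixed Higgs mass

Changing $\alpha$ in (21) also changes the visible VEV, which is measured. We now compare theories with the same observed parameters, taking $u_R\ge u_L$.

With $\delta=(X/2u_L,\ Y/2u_R)$, Eq. (4) is exactly $\frac12\delta^TM^2\delta$, where

$$
M^2=2\lambda\begin{pmatrix}u_L^2&\kappa u_Lu_R\\ \kappa u_Lu_R&u_R^2\end{pmatrix} \tag{22}
$$

is the scalar mass matrix. Let its eigenvalues be $m_h^2\le m_H^2$. The light eigenvector is $(\cos\theta,-\sigma\sin\theta)$ with $0\le\theta\le\pi/4$. The couplings of the light scalar to visible $W$ and $Z$ bosons are $\cos\theta$ times their SM values.

Define $\lambda_h=m_h^2/2u_L^2$ and $E_{\rm SM}=E_0(u_L,\lambda_h)$. This is the SM energy with the same $m_W$, $m_Z$, VEV and Higgs mass.

The $LL$ entry of the inverse of $M^2$ is $1/(2\bar\lambda u_L^2)$, and it is at most $1/m_h^2$. Hence $\bar\lambda\ge\lambda_h$, and (14) gives $E_L\ge E_{\rm SM}$.

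For the upper bound choose $c=\sqrt\rho\,\tan\theta\le\rho$ in (16), which aligns $\delta$ with the light eigenvector. Then

$$
Z=\frac1{\cos^2\theta},\qquad \lambda(1-2|\kappa|c+c^2)=\frac{\lambda_h}{\cos^2\theta}.
$$

Equations (17) and (10) give

$$
\boxed{\ E_{\rm SM}\ \le\ E_L\ \le\ \frac{E_0(u_L,\lambda_h\cos^2\theta)}{\cos\theta}\ \le\ \frac{E_{\rm SM}}{\cos\theta}\ } \tag{23}
$$

At fixed observed parameters, **the portal cannot lower the visible barrier for either sign of $\alpha$**. The possible increase is bounded independently of $m_H$. For instance, $\cos^2\theta\ge0.9$ allows at most $5.5\%$.

The lower bound is optimal at every $\theta$. Indeed $\lambda\le m_H^2/2u_L^2$, so (10) and (14) give $E_L\le(m_H/m_h)^{1/2}E_{\rm SM}$. This tends to $E_{\rm SM}$ as $m_H\to m_h$.

We do not claim that the factor $1/\cos\theta$ is optimal, but for $\alpha>0$ we can identify the optimal upper bound on the radial energy. Diagonalizing (22) gives

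$$
\rho=\frac{m_h^2\sin^2\theta+m_H^2\cos^2\theta}{m_h^2\cos^2\theta+m_H^2\sin^2\theta}\le\cot^2\theta .
$$

Thus $c/\rho\ge\tan^2\theta$ in (16), and $c^2\phi^2/s^2\le\phi^2/(u_L^2/\sin^2\theta-\phi^2)$. It follows that $E_L\le E_*$, where $E_*$ is the sphaleron energy of the functional

$$
G+K+\int\Big[\frac{\phi^2|\nabla\phi|^2}{2(u_L^2/\sin^2\theta-\phi^2)}+\frac{\lambda_hX^2}{4\cos^2\theta}\Big],\qquad \phi\le u_L . \tag{24}
$$

This is a nonlinear sigma model of the type studied in [10].

Now let $m_H\to\infty$ at fixed $u_L$, $m_h$ and $\theta>0$. Then $\rho\to\cot^2\theta$, and the component of $\delta$ along the heavy eigenvector tends to zero in $L^2$ for the radial minimizers. By the compactness argument below (6), a subsequence converges to profiles with $\phi^2+s^2=u_L^2/\sin^2\theta$. On such profiles the energy is (24), so lower semicontinuity gives $\hat E_L\to\hat E_*$. For $\alpha>0$, the infimum and supremum of $\hat E_L$ over $m_H$ are therefore exactly $\hat E_{\rm SM}$ and $\hat E_*$.

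Equation (23) extends beyond the MMM. Consider any number of hidden scalars with VEVs $u_j>0$ and a potential that is a positive definite quadratic form in the variables $\phi_j^2-u_j^2$. The lower bound follows from $\delta^TM^2\delta\ge m_h^2\delta_L^2$.

For the upper bound, let the lightest eigenvector be $(\cos\theta,w_1,w_2,\dots)$ with $\cos\theta>0$, and assume $w_j/u_j\le\cos\theta/u_L$ for every $j$. Aligning $\delta$ with it gives $\phi_j\ge u_j\phi/u_L$, and hence $\sum_j|\nabla\phi_j|^2\le\tan^2\theta\,|\nabla\phi|^2$. The rest of the derivation is unchanged. Cubic singlet couplings, such as those in [7], are not covered.

### 2.4 The case of two concentric sphalerons

When both sectors are active, the minimizer of (6) is a further solution of the field equations. We compare it with the two single sphalerons.

Let $\kappa>0$, and start from the minimizer for $\hat E_{LR}$. Form two configurations:

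- the first keeps $f_L$, has $R$ as a spectator, and has moduli $\min(\phi_L,u_L)$ and $\max(\phi_R,u_R)$;
- the second is defined in the same way with $L$ and $R$ exchanged.

Their magnetic and gradient terms add up to the original ones, and the terms $\phi_i^2(1-f_i)^2$ do not increase. Write $X_\pm,Y_\pm\ge0$ for the positive and negative parts of $X,Y$. Counting the potential terms gives

$$
\hat E_{LR}\ge\hat E_L+\hat E_R+\frac{\lambda\kappa}2\int(X_+Y_++X_-Y_-).
$$

The integral is positive because both moduli vanish at the origin.

Let $\kappa<0$, and take minimizers for $\hat E_L$ and $\hat E_R$ with $X,Y\le0$. Again form two configurations:

- the first has both active gauge profiles and, for each modulus, the pointwise minimum of its two profiles;
- the second has two spectators and the pointwise maxima.

The magnetic and gradient terms and the terms $X^2,Y^2$ have the same total as before. The terms $\phi_i^2(1-f_i)^2$ do not increase. The total of $XY$ does not decrease, and it is multiplied by $\kappa<0$. Hence $\hat E_{LR}+E_{(2)}\le\hat E_L+\hat E_R$, where $E_{(2)}$ is the energy of the second configuration.

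We have $E_{(2)}>0$, because both profiles of $\phi_L$ lie below $u_L$ at small $r>0$. The active one vanishes at the origin. If the spectator one reached $u_L$ at such an $r$, it would have a maximum there. But $Y<0$ at small $r$, so (7) would give $\Delta\phi_L=\lambda\kappa Yu_L>0$, a contradiction.

The case $\alpha=0$ is immediate, and we conclude that

$$
\boxed{\ \operatorname{sign}\big(\hat E_{LR}-\hat E_L-\hat E_R\big)=\operatorname{sign}\alpha\ } \tag{25}
$$

The binding does not provide a lower route between vacua. Any path with $n_Ln_R\ne0$ costs at least $\max(E_L,E_R)$, and making the two transitions in sequence approaches this value.

### 2.5 The case $\langle\chi_L\rangle=0$

Finally let $v_L^2\le\kappa v_R^2$, where $v_L^2$ may be negative, as a thermal mass would make it. Then $u_L=0$ and $u_R=v_R$. This is the situation in which [5] uses the one-doublet mirror sphaleron. However, $\chi_L$ might condense in the core, as scalars can in strings [15] and as portal couplings allow near dark monopoles [16].

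In this subsection $f=f_R$, $\phi=\phi_R$ and $s=\phi_L$. With $Y=\phi^2-v_R^2$,

$$
V-V_{\min}=\frac\lambda4\big(Y^2+s^4+2\kappa Ys^2\big)+\frac{\mu^2}2s^2,\qquad \mu^2=\lambda(\kappa v_R^2-v_L^2)\ge0 . \tag{26}
$$

The existence proof for $\hat E_R$ is unchanged. For $\kappa\le0$, setting $s=0$ and clipping to $\phi\le v_R$ lowers the energy, strictly unless $s\equiv0$ already.

Let $0<\kappa\le1/8$, and take any minimizer. We may clip it to $0\le f\le1$ and $\phi\le v_R$ without changing $s$. We show in three steps that $s\equiv0$.

**Step 1: $Q=2(1-f)^2/r^2$ is nonincreasing.** Put $q=1-f$. Since $2f(1-2f)\le1/4$, Eq. (7) gives $q''+q/4r^2\ge0$. This says that $q/\sqrt r$ is a convex function of $\ln r$. It is nonnegative and tends to zero at infinity, so it is nonincreasing. The same then holds for $Q=2(q/\sqrt r)^2/r$.

**Step 2: we may assume $\phi'\ge0$.** At fixed $f$, replace $v_R-\phi$ and $s$ by their symmetric decreasing rearrangements on $\mathbb R^3$. We use two standard inequalities [17]: rearrangement does not increase $\int|\nabla h|^2$, and it does not decrease $\int h_1h_2$ for $h_1,h_2\ge0$.

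The integrals of $Y^2$, $s^4$ and $s^2$ are unchanged. The remaining terms are a finite constant minus $\frac12\int Q|Y|+\frac12\lambda\kappa\int|Y|s^2$. The function $|Y|$ is an increasing function of $v_R-\phi$, so it is rearranged as well. By Step 1 the energy therefore does not increase. We obtain a minimizer with $\phi'\ge0$, whose $s$ vanishes identically only if the original one did.

**Step 3: a Hardy inequality.** The modulus $\phi$ is a nonzero, nonnegative solution of a linear equation, so it is positive for $r>0$. By (7),

$$
\mathcal U\equiv-\lambda(Y+\kappa s^2)=Q-\frac{\Delta\phi}{\phi}. \tag{27}
$$

Stationarity under $s\to(1+\epsilon)s$ gives

$$
\int\big[|\nabla s|^2+\mu^2s^2+\lambda(1-\kappa^2)s^4\big]=\kappa\int\mathcal U s^2 . \tag{28}
$$

For $\Psi=\phi^{1/8}r^{-1/2}$, direct differentiation yields

$$
-\frac{\Delta\Psi}{\Psi}=\frac{\mathcal U}8+\frac18\Big(\frac2{r^2}-Q\Big)+\frac7{64}\frac{\phi'^2}{\phi^2}+\frac{\phi'}{8r\phi}\ \ge\ \frac{\mathcal U}8 . \tag{29}
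$$

For $\psi$ compactly supported in $r>0$, integration by parts gives

$$
\int|\nabla\psi|^2=\int\Psi^2\,|\nabla(\psi/\Psi)|^2-\int\frac{\Delta\Psi}{\Psi}\psi^2\ \ge\ \frac18\int\mathcal U\psi^2 .
$$

This extends to $\psi=s$ by cutting off near $0$ and $\infty$, since $\nabla s$, $s/r$, $s^2$ and $\mathcal U$ all lie in $L^2$. For $\kappa\le1/8$, Eq. (28) then forces $\int s^4=0$.

We next show that $1/8$ cannot be increased. Fix $\kappa\in(1/8,1)$, $g$, $v_R$ and $\mu$, and let $\lambda\to\infty$. Let $(f,\phi)$ be a one-doublet minimizer with $\phi\le v_R$. The trial function $\phi\equiv v_R$ bounds its energy uniformly in $\lambda$. Hence $f\le C\sqrt r$ with $C$ independent of $\lambda$, and $\phi-v_R\to0$ in $L^2(\mathbb R^3)$.

Here $\mathcal U=\lambda(v_R^2-\phi^2)\ge0$. For smooth radial $\psi$ compactly supported in $0<r<r_0<C^{-2}$, Eq. (27) gives

$$
v_R\int\mathcal U\psi^2\ge\int\mathcal U\phi\,\psi^2=\int\big[Q\phi\,\psi^2-(\phi-v_R)\Delta(\psi^2)\big],
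$$

and therefore

$$
\liminf_{\lambda\to\infty}\int\mathcal U\psi^2\ge2\big(1-C\sqrt{r_0}\big)^2\int\frac{\psi^2}{r^2}. \tag{30}
$$

The constant in Hardy's inequality $\int|\nabla\psi|^2\ge\frac14\int\psi^2/r^2$ is sharp on radial functions, and the inequality is scale invariant. Since $2\kappa>1/4$, we can choose $r_0$ and $\psi\ge0$ so that $\int(|\nabla\psi|^2+\mu^2\psi^2-\kappa\,\mathcal U\psi^2)<0$ for all large $\lambda$. The choice $s=\epsilon\psi$ with small $\epsilon$ then lowers the energy. We have obtained the following result.

> If $\alpha\le\lambda/4$, every radial minimizer has $\chi_L\equiv0$, and $\hat E_R=\hat E_0(v_R,\lambda)$ exactly. If $\alpha/\lambda\in(1/4,2)$ and $\mu/gv_R$ are fixed, then for sufficiently large $\lambda/g^2$ every radial minimizer has $\chi_L\not\equiv0$, and $\hat E_R<\hat E_0(v_R,\lambda)$.

This phase also shows why monotonicity needs $v_R\ge v_L$. Let $0<v_L<v_R$, and apply (19), with the sectors exchanged, to the minimizer for $\hat E_R$ at $\kappa_1=\kappa_c$. There $\mu=0$ and $b_1=0$. For $\kappa_2=\kappa_c-\epsilon$ we find

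$$
1-t=\frac{\kappa_2\,\epsilon}{1-\kappa_2^2},\qquad t^2(1-\kappa_2^2)=1-\kappa_c^2+\frac{\epsilon^2}{1-\kappa_2^2},\qquad c<1 .
$$

By (20), $\hat E_R(\kappa_2)\le\hat E_R(\kappa_c)-(1-t)K+O(\epsilon^2)$. This is smaller than $\hat E_R(\kappa_c)$ for small $\epsilon>0$, because $K>0$. Section 2.2 gave $\hat E_R(\kappa_2)<\hat E_R(0)$, so the energy of the heavier sector is not monotonic on $[0,\kappa_c]$. If $v_R^2\ge8v_L^2$, it returns at $\kappa_c$ exactly to its value at $\alpha=0$.

## 3. Conclusion

We have bounded the sphaleron barriers of the modified mirror model without a hierarchy of VEVs, a frozen mirror field or a symmetry ansatz. The sign rule of [5] holds in both sectors, and in the visible sector it strengthens to monotonicity for all $v_R\ge v_L$. The decrease at positive $\alpha$ comes from the shift of the observed parameters. Once the VEV and Higgs mass are fixed, the visible barrier lies between $E_{\rm SM}$ and $E_{\rm SM}/\cos\theta$ for either sign of $\alpha$.

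For spherically symmetric fields we proved that the coupled solutions exist and that concentric sphalerons bind exactly for $\alpha<0$. We also found the sharp coupling, $\alpha=\lambda/4$, up to which the visible doublet stays out of the mirror sphaleron for every $\lambda/g^2$.

These results are classical. We have not shown that the minimax barrier equals the radial energy, and for a heavy Higgs boson the two are expected to differ because of bisphalerons [18]. Relic abundances would also require the thermal prefactors of the transition rates, which we have not computed.
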